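\documentclass{amsart}
\usepackage{amssymb}

\title[Galois action on Hurwitz spaces]
{Galois action on Hurwitz spaces: \\ Components and their concatenation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H30; Secondary 12F12, 14G32, 20F36}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Aff}{\mathrm{Comp}^{\mathrm{aff}}}
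\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pui}[1]{\{\!\{#1\}\!\}}
\newcommand{\cj}[2]{{}^{#1}#2}

\begin{document}

\begin{abstract}
We show that the absolute Galois group of $\Q$ respects the concatenation of
components of Hurwitz spaces of marked $G$-covers of the projective line.
This answers a question of Seguin.
For covers of the affine line the corresponding statement is false, and we
determine the defect, on components and on homology: it is a conjugation by
two profinite words in the monodromies at infinity.
As applications, all components, with any number of branch points, are defined
over one number field attached to three-point covers, and only finitely many
irreducible Galois representations occur in each homological degree.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a finite group. The geometric components of the Hurwitz spaces of
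marked $G$-covers of $\mathbb P^1$, connected or not, correspond to the braid
orbits of tuples $(g_1,\dots,g_n)$ in $G$ with $g_1\cdots g_n=1$. They form a
set $\Comp(G)$ with two structures. The first is topological: concatenation of
tuples makes it a commutative monoid. The second is arithmetic: the absolute
Galois group $\Gamma_\Q$ acts on it. Components fixed by $\Gamma_\Q$ matter in
inverse Galois theory, since only they can contain rational points.

Seguin (\cite{Se}, Question 1.1) asked whether the product $xy$ of two
components $x,y$ defined over a number field $k$ is again defined over $k$.
The question also appears in D\`ebes's recent survey (\cite{Db}, Question
3.3). Extending work of Cau \cite{Ca}, Seguin gave a positive answer in two
cases: when the monodromy groups $H_1,H_2$ of $x,y$ satisfy
$H_1H_2=\langle H_1,H_2\rangle$, and when each local monodromy class of $xy$
occurs sufficiently often. He also proved that the product of suitable
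$G$-conjugates of $x$ and $y$ is defined over $k$ (\cite{Se}, Theorem 1.2).
We answer the question in general.

\medskip
{\bf Theorem A (Theorem \ref{thm:projective}).}
{\it For every finite group $G$, all $x,y\in\Comp(G)$ and all
$\sigma\in\Gamma_\Q$,
$$\sigma(xy)=\sigma(x)\,\sigma(y).$$
In particular, if $x$ and $y$ are defined over a number field $k$, then so is
$xy$. The same formula holds for homology classes of any degree, with
coefficients in $\mathbb F_\ell$ or $\Q_\ell$.}
\medskip

We deduce it from a formula for the larger Hurwitz spaces $\Hur_n$ of marked
covers of the affine line. There the {\it boundary monodromy}
$\partial=g_1\cdots g_n$ is arbitrary.

\medskip
{\bf Theorem B (Theorems \ref{thm:formula}, \ref{thm:invariants} and
Proposition \ref{prop:failure}).}
{\it For each $\sigma\in\Gamma_\Q$ there are profinite words
$a_\sigma,b_\sigma$ in two letters, independent of $G$, with the following
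property. If $\alpha,\beta$ are homology classes of affine Hurwitz spaces with
boundary monodromies $g,h$, then
$$\sigma(\alpha\beta)=
\cj{a_\sigma(g,h)}{\sigma(\alpha)}\cdot\cj{b_\sigma(g,h)}{\sigma(\beta)},$$
where the superscripts denote conjugation. On $G$-invariant classes every
$\sigma$ is multiplicative. On the other hand, only $\sigma=1$ is
multiplicative on all affine components for all $G$.}
\medskip

The values $a_\sigma(g,h)$ and $b_\sigma(g,h)$ can be read off from covers
branched at three points. Let $K_G$ be the compositum of the fields of moduli
of the $G$-covers of $\mathbb P^1\setminus\{0,1,\infty\}$ marked at three
tangential base points (Definition \ref{defn:KG}). This number field controls
covers with any number of branch points.

\medskip
{\bf Theorem C (Theorems \ref{thm:KG} and \ref{thm:finiteness}).}
{\it (1) Every component of every $\Hur_n$ is defined over $K_G$, and has
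Zariski dense rational points over every ample field containing $K_G$.

(2) For fixed $G$, $i$ and $\ell$, only finitely many irreducible
representations of $\Gamma_\Q$ occur as subquotients of the spaces
$H_i(\Hur_n(\C),\Q_\ell)$, $n\geqslant 0$.}
\medskip

No stability hypothesis is made here. Part (2) uses a finite generation theorem
of Bianchi and Miller \cite{BM}.

The three theorems rest on Lemma \ref{lem:conjugation}, which is proved by
letting the branch points collapse into two clusters. Degenerations of this
kind are classical. They underlie patching \cite{Ha}, the compactifications of
Hurwitz spaces \cite{ACV, RW} and the rationality of Harbater--Mumford
components \cite{Fr, DE}. The closest earlier constructions are the algebraic
gluing maps of Ellenberg--Landesman \cite{EL} and Landesman--Levy
(\cite{LL}, \S 8). These attach a fixed cover with trivial boundary monodromy
along a node, in order to prove that stabilization maps commute with
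Frobenius. Our gluing is the same when the boundary monodromy is trivial. We
let both covers vary, so that no rational point on a component is needed, and
we allow ramification at both nodes. We follow the Galois action across the
nodes with Deligne's tangential base points \cite{De}, in the manner of
Ihara--Matsumoto \cite{IM} and Ihara--Nakamura \cite{IN}. That the Galois
action respects juxtaposition up to a conjugation is familiar for profinite
braid groups \cite{Dr, IM}.

In \S\ref{sec:review} we recall Hurwitz spaces and the two structures to be
compared. In \S\ref{sec:degeneration} we study the degeneration, first for a
fixed branch locus and then in families. The theorems are proved in
\S\ref{sec:main}.

\medskip
{\bf Convention.}
We regard $\Qb$ as a subfield of $\C$, put $\Gamma_k=\mathrm{Gal}(\Qb/k)$ and
write $\chi$ for the cyclotomic character. The field of Puiseux series over a
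field $k$ is $k\pui{u}=\bigcup_N k(\!(u^{1/N})\!)$. Automorphisms of $k$ act on
it through the coefficients. The group $G$ acts on torsors on the right, and
$\cj{c}{g}=cgc^{-1}$. Paths act on fibres on the left, so that $\gamma\gamma'$
means first $\gamma'$ and then $\gamma$.

The letter $\Lambda$ stands for $\mathbb F_\ell$ or $\Q_\ell$, with $\ell$ any
prime. For a $\Q$-variety $X$ we put $H_*(X)=H_*(X(\C),\Lambda)$. It is dual to
the \'etale cohomology of $X_{\Qb}$, hence carries an action of $\Gamma_\Q$,
and the K\"unneth isomorphism is equivariant. The word {\it component} always
means geometric connected component. A component is defined over $k$ if and
only if it is fixed by $\Gamma_k$.

\section{Hurwitz spaces and concatenation}\label{sec:review}

This section contains no new results. It fixes our normalizations; for
background see \cite{RW, EVW, Wo, Se}.

\subsection{The Galois action}

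\begin{nota}
Let $\Conf_n$ be the $\Q$-variety of $n$-element subsets of the affine line
$\A^1$, whose coordinate is $z$. Let $k\supset\Q$ be algebraically closed and
let $D\in\Conf_n(k)$. For a $G$-torsor $Y$ on $\A^1_k\setminus D$, we denote by
$Y_\infty$ the set of lifts to $Y$ of the $k\pui{u}$-point $z=1/u$. The group
$G$ acts simply transitively on $Y_\infty$.
\end{nota}

\begin{defn}
A {\it marked cover} branched in $D$ is a pair $(Y,y)$ with $Y$ as above and
$y\in Y_\infty$. We do not require $Y$ to be connected, or to be ramified at
every point of $D$. The {\it Hurwitz space} $\Hur_n$ is the finite \'etale
cover of $\Conf_n$ over $\Q$ whose $k$-points are, functorially in $k$, the
isomorphism classes of marked covers.
\end{defn}

Concretely, the parameter $u$ splits the homotopy exact sequence of the
universal punctured line over $\Conf_n$. So the arithmetic fundamental group of
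$\Conf_n$ acts on the free profinite group $\widehat F_n$, and $\Hur_n$ is the
cover attached to the finite set $\mathrm{Hom}(\widehat F_n,G)$.

When $k\subset\C$, the elements of $Y_\infty$ are given by convergent series.
Evaluation at a small $u>0$, with positive roots of $u$, identifies $Y_\infty$
with the fibre of $Y$ over a large positive real number. Let $\pi(D)$ be the
fundamental group of $\C\setminus D$ with this base point. A marked cover
$\xi=(Y,y)$ is then the same as its {\it monodromy}
$$\varphi_\xi:\pi(D)\to G,\qquad \gamma\cdot y=y\cdot\varphi_\xi(\gamma).$$
Let $\delta\in\pi(D)$ be the class of a large counterclockwise circle. The
{\it boundary monodromy} $\partial\xi=\varphi_\xi(\delta)$ is constant on each
component. Standard generators of $\pi(D)$ with product $\delta$ identify the
components of $\Hur_n$ with the orbits $[g_1,\dots,g_n]$ of the braid group
$B_n$ on $G^n$.

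The group $G$ acts on $\Hur_n$ by $\cj{c}{(Y,y)}=(Y,yc^{-1})$. This action
conjugates the monodromy by $c$, and it commutes with $\Gamma_\Q$.

The loop $\delta$ acts on $Y_\infty$ by multiplying each $u^{1/N}$ by a
primitive $N$-th root of unity. Hence
$\sigma(\delta\cdot y)=\delta^{\chi(\sigma)}\cdot\sigma(y)$, which gives the
branch cycle formula
\begin{equation}\label{eq:branch}
\partial(\sigma\xi)=(\partial\xi)^{1/\chi(\sigma)}.
\end{equation}

\begin{nota}
Let $\Hur_n^1\subset\Hur_n$ be the open and closed $\Q$-subvariety
$\partial=1$. It classifies $G$-covers of $\mathbb P^1$ unramified at
$\infty$, together with a point above $\infty$. This is the Hurwitz scheme
of \cite{Se}. We write $\Comp(G)$ and $\Aff(G)$ for the sets of components of
$\coprod_n\Hur_n^1$ and $\coprod_n\Hur_n$. We put
$$\mathcal H=\bigoplus_{n\geqslant0}H_*(\Hur_n)=\bigoplus_{g\in G}\mathcal H_g,$$
where $\mathcal H_g$ is the homology of the locus $\partial=g$. In particular
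$\mathcal H_1=\bigoplus_nH_*(\Hur^1_n)$. In homological degree $0$, the space
$\mathcal H$ is the permutation representation with basis $\Aff(G)$.
\end{nota}

\subsection{The product}\label{subsec:product}

\begin{nota}\label{nota:paths}
Put $P=\A^1\setminus\{0,1\}$, $e_1=0$ and $e_2=1$. The parameters
$$u=1/z,\qquad v_1=z-e_1,\qquad v_2=z-e_2$$
define three $\Q$-rational tangential base points of $P$, which we call
$\infty$, $e_1$, $e_2$. The fibre $Y_{e_i}$ of a cover $Y$ of $P_{\Qb}$ is the
set of lifts of the $\Qb\pui{v_i}$-point $z=e_i+v_i$. Topologically it is the
fibre over a small positive value of $v_i$.

We fix simple paths $p_i$ in $P(\C)$ from $\infty$ to $e_i$ ($i=1,2$), disjoint
except at their origin, subject to two conditions. First, $p_i$ meets the union
of the two discs $|z-e_j|\leqslant1/3$ only in the segment
$0<v_i\leqslant1/3$. Second, the loops
$$x_i=p_i^{-1}\cdot(\text{counterclockwise circle around }e_i)\cdot p_i$$
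satisfy $x_1x_2=\delta$. They freely generate
$\widehat F_2=\pi_1(P_{\Qb},\infty)$. For $w\in\widehat F_2$ and $g,h\in G$, we
write $w(g,h)$ for the image of $w$ under $x_1\mapsto g$, $x_2\mapsto h$.
\end{nota}

Fix $m,n\geqslant0$ and put $S=\Conf_m\times\Conf_n$. For $D=(D_1,D_2)$ in $S$
we define
$$D(t)=tD_1\cup(1+tD_2).$$
For a complex point $D$, let $\varepsilon(D)=1/(4+4r)$, where $r$ is the
largest absolute value in $D_1\cup D_2\cup\{0\}$. Let
$0<t\leqslant\varepsilon(D)$. The substitution $z=e_i+tz_i$ identifies the disc
$|z-e_i|\leqslant1/3$ with a large disc around $D_i$. By van Kampen's theorem
the paths $p_1,p_2$ then give
$$\pi(D(t))=\pi(D_1)*\pi(D_2),$$
and $x_i$ corresponds to the element $\delta$ of $\pi(D_i)$.

\begin{defn}
Let $\xi,\eta$ be complex marked covers branched in $D_1,D_2$. We denote by
$\xi*_t\eta$ the marked cover branched in $D(t)$ whose monodromy restricts to
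$\varphi_\xi$ and $\varphi_\eta$ on the two free factors. The
{\it concatenation} is the continuous map
$$\mu:\Hur_m(\C)\times\Hur_n(\C)\to\Hur_{m+n}(\C),\qquad
\mu(\xi,\eta)=\xi*_{\varepsilon(D)}\eta.$$
\end{defn}

Up to homotopy this is the usual juxtaposition of two discs \cite{EVW}. The
product $\alpha\beta=\mu_*(\alpha\otimes\beta)$ makes $\mathcal H$ an
associative algebra on which $G$ acts by automorphisms, and
$\mathcal H_g\mathcal H_h\subset\mathcal H_{gh}$. On components it is
$$[g_1,\dots,g_m]\,[h_1,\dots,h_n]=[g_1,\dots,g_m,h_1,\dots,h_n].$$
The map $\mu$ is not algebraic, so its definition says nothing about
$\Gamma_\Q$.

\section{Degeneration of marked covers}\label{sec:degeneration}

We now let $t$ tend to $0$. The limit of $\xi*_t\eta$ is an algebraic object,
and the only transcendental data left in it are the two paths $p_1,p_2$.

We use the following standard facts in characteristic $0$
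(\cite{SGA1}, X.3 and XIII.5).
\begin{itemize}
\item {\it Abhyankar's lemma.} Ramification along a regular divisor $t=0$ is
removed by adjoining $t^{1/N}$, if $N$ is divisible by all the ramification
indices.
\item {\it Purity.} A finite \'etale cover of the complement of a closed subset
of codimension at least $2$ in a regular scheme extends to a finite \'etale
cover of the whole scheme.
\end{itemize}

\subsection{Limit covers}

In this subsection we fix a rational point $D=(D_1,D_2)\in S(\Q)$, and we put
$$\Omega=\Qb\pui{t},\qquad \mathcal O=\bigcup_N\Qb[[t^{1/N}]].$$
Let $\Phi$ be the fibre of $\Hur_{m+n}(\Omega)$ over
$D(t)\in\Conf_{m+n}(\Omega)$. Let $\Phi_1$ and $\Phi_2$ be the fibres of
$\Hur_m(\Qb)$ over $D_1$ and of $\Hur_n(\Qb)$ over $D_2$. The group
$\Gamma_\Q$ acts on these three finite sets.

Blow up $\mathbb P^1_{\Q[[t]]}$ at the two points $t=0$, $z=e_i$. The special
fibre consists of three projective lines. One has coordinate $z$, and the other
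two have coordinates $z_i=(z-e_i)/t$. Near the $i$-th node, local coordinates
on the surface are
$$v_i=z-e_i,\qquad u_i=1/z_i,\qquad\text{with}\quad t=u_iv_i.$$
The closure of $D(t)\cup\{\infty\}$ meets the special fibre in $z_1\in D_1$,
$z_2\in D_2$ and $z=\infty$. Remove this closure and the two nodes. What
remains is a smooth curve $\mathcal X$ over $\Q[[t]]$, with generic fibre
$\A^1\setminus D(t)$ and special fibre
$$P\ \sqcup\ (\A^1\setminus D_1)\ \sqcup\ (\A^1\setminus D_2).$$

Let $Y$ be a $G$-torsor on $\mathcal X_\Omega$. It is defined over
$\Qb(\!(t^{1/N})\!)$ for some $N$. After replacing $N$ by a multiple,
Abhyankar's lemma and purity extend it to a torsor on
$\mathcal X\otimes\Qb[[t^{1/N}]]$. Thus $Y$ extends to a torsor $\mathcal Y$ on
$\mathcal X_{\mathcal O}$. By normality the extension is unique and functorial
in $Y$.

\begin{defn}
The {\it limit covers} $Y^0,Y^1,Y^2$ of $Y$ are the restrictions of
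$\mathcal Y$ to $P$, $\A^1\setminus D_1$ and $\A^1\setminus D_2$. They are
$G$-torsors over $\Qb$.
\end{defn}

Their fibres are linked by three $G$-equivariant bijections
\begin{equation}\label{eq:iota}
\iota_0:Y_\infty\to Y^0_\infty,\qquad
\iota_i:Y^0_{e_i}\to Y^i_\infty\quad(i=1,2),
\end{equation}
which we define next. In both cases $N$ is sufficiently divisible, and the
result does not depend on it.

(1) Pull $\mathcal Y$ back to $\Spec\Qb[[u^{1/N},t^{1/N}]][1/u]$ by $z=1/u$. By
Abhyankar's lemma and purity it extends over the spectrum of the strictly
henselian ring $\Qb[[u^{1/N},t^{1/N}]]$, so it is trivial. Each section gives
an element of $Y_\infty$ by extension of scalars to $\Omega\pui{u}$. It gives
an element of $Y^0_\infty$ by setting $t^{1/N}=0$. Both assignments are maps of
simply transitive $G$-sets, hence bijections. They define $\iota_0$.

(2) Pull $\mathcal Y$ back to the punctured spectrum of
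$\Qb[[u_i^{1/N},v_i^{1/N}]]$, with $t^{1/N}=u_i^{1/N}v_i^{1/N}$. By purity it
is trivial. Each section restricts to an element of $Y^0_{e_i}$ on the axis
$u_i^{1/N}=0$, and to an element of $Y^i_\infty$ on the axis $v_i^{1/N}=0$.
These two bijections define $\iota_i$.

\begin{lem}\label{lem:natural}
For $\sigma\in\Gamma_\Q$ we have $(\sigma Y)^j=\sigma(Y^j)$ for $j=0,1,2$, and
the bijections \eqref{eq:iota} commute with $\sigma$.
\end{lem}

\begin{proof}
Let $\sigma$ act on all the rings above through their coefficients. The curve
$\mathcal X$ is defined over $\Q[[t]]$ because $D$ is rational. All
substitutions used in (1) and (2) have rational coefficients, so they commute
with $\sigma$. Finally $\sigma\mathcal Y$ is the extension of $\sigma Y$, by
uniqueness.
\end{proof}

\begin{defn}
We define $R:\Phi\to\Phi_1\times\Phi_2$ by
$$R(Y,y)=\bigl((Y^1,y_1),(Y^2,y_2)\bigr),\qquad
y_0=\iota_0(y),\quad y_i=\iota_i(p_i\cdot y_0).$$
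\end{defn}

The points of $\Phi$ are algebraic over $\Qb(t)$, so their coordinates are
convergent Puiseux series. Thus $\zeta\in\Phi$ has a value
$\zeta(\varepsilon)\in\Hur_{m+n}(\C)$ for each small $\varepsilon>0$, where the
roots of $\varepsilon$ are taken positive. The map
$\zeta\mapsto\zeta(\varepsilon)$ is a bijection from $\Phi$ to the fibre over
$D(\varepsilon)$.

\begin{lem}\label{lem:comparison}
Let $\zeta=(Y,y)\in\Phi$ and $R(\zeta)=(\xi,\eta)$. Then
$\zeta(\varepsilon)=\xi*_\varepsilon\eta$ for all small $\varepsilon>0$, and
the monodromy of $(Y^0,y_0)$ sends $x_1,x_2$ to $\partial\xi,\partial\eta$. In
particular $R$ is bijective.
\end{lem}

\begin{proof}
The pair $(Y,y)$ is defined over a finite extension $E$ of $\Qb(t)$ contained
in $\Omega$. For small transcendental $\varepsilon$, evaluation is an embedding
$E\to\C$. By functoriality, $\zeta(\varepsilon)$ is the class of the base
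change of $(Y,y)$ along this embedding. It is enough to treat such
$\varepsilon$, since both sides of the asserted equality are continuous in
$\varepsilon$.

As $E$ is the function field of a curve, $\mathcal Y$ comes from an algebraic
family of covers. It therefore defines an unramified analytic cover of
$\mathcal X$ over a small disc in the variable $t^{1/N}$. Its fibre at
$t=\varepsilon$ underlies $\zeta(\varepsilon)$, and its fibre at $t=0$ is
$Y^0\sqcup Y^1\sqcup Y^2$.

The analytic cover is trivial on the analytic counterparts of the schemes in
(1) and (2), namely a bidisc with the divisor $u^{1/N}=0$ removed and a bidisc
with its centre removed. The expansions of its $|G|$ holomorphic sections are
the $|G|$ formal sections. Restrict these sections to nonnegative real values
of the roots of the coordinates. We find that $\iota_0$ is parallel transport
inside the contractible set $\{u>0,\ t\geqslant0\}$, and that $\iota_i$ is
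parallel transport inside the contractible set
$$Q_i=\{u_i\geqslant0,\ v_i\geqslant0\}\setminus\{(0,0)\},$$
all coordinates being small.

Keep $z$ fixed and move $t$ from $0$ to $\varepsilon$. This identifies
$(Y^0,y_0)$ with $\zeta(\varepsilon)$ outside small discs around $e_1$ and
$e_2$. Likewise, keeping $z_i$ fixed identifies $Y^i$ with $\zeta(\varepsilon)$
over a large disc in the $z_i$-plane. In the fibre $t=\varepsilon$ these two
regions are joined by the arc $u_iv_i=\varepsilon$ of $Q_i$, which is part of
the segment $v_i>0$. Hence $y_i$ is the point obtained by transporting the mark
of $\zeta(\varepsilon)$ along $p_i$ and then along this segment.

It follows that the monodromy of $\zeta(\varepsilon)$ restricts to
$\varphi_\xi$ on $\pi(D_1)$ and to $\varphi_\eta$ on $\pi(D_2)$. It also agrees
with the monodromy of $(Y^0,y_0)$ on $x_1$ and $x_2$. This proves the first two
assertions. The last one follows because $(\xi,\eta)\mapsto\xi*_\varepsilon\eta$
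is a bijection onto the fibre over $D(\varepsilon)$.
\end{proof}

\subsection{The Galois action}

Since the three base points of $P$ are rational, $\Gamma_\Q$ acts on the
\'etale paths between them. The action is characterized by
$\sigma(p)\cdot\sigma(y)=\sigma(p\cdot y)$.

\begin{defn}\label{defn:words}
For $\sigma\in\Gamma_\Q$ we put
$$a_\sigma=\bigl(\sigma^{-1}(p_1)\bigr)^{-1}p_1,\qquad
b_\sigma=\bigl(\sigma^{-1}(p_2)\bigr)^{-1}p_2.$$
These are elements of $\widehat F_2$, independent of $G$. We define
$$T_\sigma(\xi,\eta)=
\bigl(\cj{a_\sigma(\partial\xi,\partial\eta)}{\xi},\
\cj{b_\sigma(\partial\xi,\partial\eta)}{\eta}\bigr).$$
As $\partial$ is locally constant, $T_\sigma$ is an endomorphism of
$(\Hur_m\times\Hur_n)_{\Qb}$ over $S_{\Qb}$.
\end{defn}

Let $(Y^0,y_0)$ be any marked cover of $P_{\Qb}$, with monodromy
$x_1\mapsto g$, $x_2\mapsto h$. Since $\sigma^{-1}(p_1)=p_1a_\sigma^{-1}$, we
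have $p_1\cdot\sigma(y_0)=\sigma(p_1a_\sigma^{-1}\cdot y_0)$, and similarly for
$p_2$. Therefore
\begin{equation}\label{eq:paths}
\begin{split}
p_1\cdot\sigma(y_0)&=\sigma(p_1\cdot y_0)\,a_\sigma(g,h)^{-1},\\
p_2\cdot\sigma(y_0)&=\sigma(p_2\cdot y_0)\,b_\sigma(g,h)^{-1}.
\end{split}
\end{equation}

\begin{lem}[Conjugation Lemma]\label{lem:conjugation}
For $\zeta\in\Phi$ and $\sigma\in\Gamma_\Q$ we have
$$R(\sigma\zeta)=\sigma\bigl(T_\sigma(R(\zeta))\bigr).$$
\end{lem}

\begin{proof}
Write $\zeta=(Y,y)$, $R(\zeta)=(\xi,\eta)$, $g=\partial\xi$ and
$h=\partial\eta$. By Lemma \ref{lem:comparison}, the formulae \eqref{eq:paths}
apply to $(Y^0,y_0)$. By Lemma \ref{lem:natural}, the first entry of
$R(\sigma\zeta)$ is the torsor $\sigma(Y^1)$ with the mark
$$\iota_1\bigl(p_1\cdot\sigma(y_0)\bigr)
=\iota_1\bigl(\sigma(p_1\cdot y_0)\bigr)\,a_\sigma(g,h)^{-1}
=\sigma(y_1)\,a_\sigma(g,h)^{-1}.$$
This marked cover is $\sigma(\cj{a_\sigma(g,h)}{\xi})$. The second entry is
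computed in the same way.
\end{proof}

\subsection{Families}

Next we let $D$ vary. For an integer $N\geqslant1$, let $V$ be the open subset
of $S\times\A^1$ consisting of the pairs $(D,s)$ such that $s^ND_1$ and
$1+s^ND_2$ are disjoint. It contains $S\times\{0\}$. On
$V^\circ=V\cap\{s\neq0\}$ the rule $(D,s)\mapsto D(s^N)$ defines a
$\Q$-morphism to $\Conf_{m+n}$. We put
$$W^\circ=V^\circ\times_{\Conf_{m+n}}\Hur_{m+n},$$
and we denote by $q:W^\circ\to\Hur_{m+n}$ the second projection.

Take $N$ sufficiently divisible. By Abhyankar's lemma and purity, the
normalization $W$ of $V$ in $W^\circ$ is finite \'etale over $V$. So $W$ is a
smooth $\Q$-variety. The equation $s=0$ defines a smooth divisor $Z\subset W$,
which is finite \'etale over $S$, and $W^\circ=W\setminus Z$.

Let $\xi,\eta$ be complex marked covers over $D\in S(\C)$. The path
$s\mapsto\xi*_{s^N}\eta$, for $0<s\leqslant\varepsilon(D)^{1/N}$, defines a lift
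to $W^\circ(\C)$ of a segment of $V(\C)$. It extends continuously to $s=0$. We
denote its end point by $\theta(\xi,\eta)\in Z(\C)$.

\begin{prop}\label{prop:theta}
The map $\theta$ is an isomorphism $(\Hur_m\times\Hur_n)_{\Qb}\simeq Z_{\Qb}$
over $S_{\Qb}$. For every $\sigma\in\Gamma_\Q$ we have, on $\Qb$-points,
\begin{equation}\label{eq:theta}
\sigma\circ\theta=\theta\circ\sigma\circ T_\sigma.
\end{equation}
\end{prop}

\begin{proof}
By homotopy lifting, $\theta$ is a continuous map of finite covering spaces of
$S(\C)$. It is bijective on each fibre by \S\ref{subsec:product}. By Riemann's
existence theorem and the invariance of finite \'etale covers under the
extension $\Qb\subset\C$, it is an isomorphism over $S_{\Qb}$.

The equality \eqref{eq:theta} says that $\sigma\theta\sigma^{-1}$ and
$\theta\circ(\sigma T_\sigma\sigma^{-1})$ coincide. Both are morphisms between
finite \'etale covers of the connected variety $S_{\Qb}$. Hence it is enough to
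check \eqref{eq:theta} on one fibre.

Choose $D\in S(\Q)$. The pull-back of $W$ to $\Spec\Qb[[s]]$ along
$s\mapsto(D,s)$ is a trivial cover. Its sections correspond bijectively to the
points of $Z(\Qb)$ above $D$, by setting $s=0$. They also correspond
bijectively to the elements of $\Phi$, by setting $s=t^{1/N}$. Both bijections
commute with $\Gamma_\Q$. By Lemma \ref{lem:comparison} they identify $\theta$
with $R^{-1}$. On this fibre \eqref{eq:theta} is therefore Lemma
\ref{lem:conjugation}.
\end{proof}

\begin{prop}\label{prop:specialization}
There is a $\Gamma_\Q$-equivariant linear map
$\kappa:H_*(Z)\to H_*(\Hur_{m+n})$ such that $\mu_*=\kappa\circ\theta_*$.
\end{prop}

\begin{proof}
The function $s$ is a unit on $W^\circ$ defined over $\Q$. So its Kummer class
$[s]\in H^1(W^\circ_{\Qb},\Lambda(1))$ is fixed by $\Gamma_\Q$. The Gysin
sequence of the smooth pair $(W,Z)$ contains the residue map
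$$\mathrm{Res}:H^{i+1}(W^\circ_{\Qb},\Lambda(1))\to H^i(Z_{\Qb},\Lambda)$$
(cf. \cite{Mi}, VI.5), which we normalize by $\mathrm{Res}[s]=1$. It is
equivariant, and it agrees with the topological residue. We define $\kappa$ to
be the transpose of the equivariant map
$$c\longmapsto\mathrm{Res}\bigl([s]\cup q^*c\bigr).$$

It remains to compute this map topologically. The subset
$|s|^N\leqslant\varepsilon(D)$ of $V(\C)$ is a trivial disc bundle over
$S(\C)$. Its inverse image in $W(\C)$ is therefore the product of $Z(\C)$ with
a disc. On the product of $Z(\C)$ with the punctured disc we can write
$$q^*c=c_0+[s]\cup c_1,\qquad c_0,c_1\in H^*(Z(\C),\Lambda).$$
Here $[s]$ is pulled back from the punctured disc, so $[s]\cup[s]=0$. Hence
$\mathrm{Res}([s]\cup q^*c)=c_0$. But $c_0$ is the restriction of $q^*c$ to the
section $s=\varepsilon(D)^{1/N}$. By the definition of $\theta$, the map $q$ is
equal to $\mu\circ\theta^{-1}$ on this section. Thus $\theta^*c_0=\mu^*c$.
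\end{proof}

\section{Main results}\label{sec:main}

We first derive the general product formula and the cases in which its
conjugations disappear. We then apply it to fields of definition.

\subsection{Multiplicativity}

\begin{thm}\label{thm:formula}
Let $\alpha\in\mathcal H_g$, $\beta\in\mathcal H_h$ and $\sigma\in\Gamma_\Q$.
Then
\begin{equation}\label{eq:formula}
\sigma(\alpha\beta)=
\cj{a_\sigma(g,h)}{\sigma(\alpha)}\cdot\cj{b_\sigma(g,h)}{\sigma(\beta)}.
\end{equation}
In particular this holds for components $\alpha,\beta\in\Aff(G)$ with boundary
monodromies $g,h$.
\end{thm}

\begin{proof}
We may assume that $\alpha\in H_*(\Hur_m)$ and $\beta\in H_*(\Hur_n)$. Put
$a=a_\sigma(g,h)$ and $b=b_\sigma(g,h)$. For a $\Qb$-morphism $f$ between
$\Q$-varieties we have $\sigma\circ f_*=(\sigma f\sigma^{-1})_*\circ\sigma$ on
homology. So \eqref{eq:theta} gives
$\sigma\circ\theta_*=\theta_*\circ\sigma\circ(T_\sigma)_*$. By Proposition
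\ref{prop:specialization},
$$\sigma(\alpha\beta)=\kappa\,\sigma\,\theta_*(\alpha\otimes\beta)
=\mu_*\,\sigma\bigl(\cj{a}{\alpha}\otimes\cj{b}{\beta}\bigr)
=\sigma(\cj{a}{\alpha})\cdot\sigma(\cj{b}{\beta}).$$
The actions of $G$ and $\Gamma_\Q$ commute, so this is \eqref{eq:formula}. The
statement on components is the case of homological degree $0$.
\end{proof}

The following theorem answers Seguin's question.

\begin{thm}\label{thm:projective}
The group $\Gamma_\Q$ acts by algebra automorphisms on
$\bigoplus_nH_*(\Hur^1_n)$ and by monoid automorphisms on $\Comp(G)$. For each
number field $k$, the components defined over $k$ form a submonoid of
$\Comp(G)$.
\end{thm}

\begin{proof}
Take $g=h=1$ in Theorem \ref{thm:formula}, and note that
$a_\sigma(1,1)=b_\sigma(1,1)=1$.
\end{proof}

\begin{eg}
(1) The monoid $\Comp(G)$ is commutative. Hence the product of all the Galois
conjugates of a component is defined over $\Q$.

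(2) The component $[g,g^{-1}]$ consists of covers with cyclic monodromy group
$\langle g\rangle$. By Kummer theory $\sigma$ sends it to
$[g^\lambda,g^{-\lambda}]$, where $\lambda=1/\chi(\sigma)$. For
Harbater--Mumford tuples (cf. \cite{Fr, DE}) the theorem thus reads
$$\sigma[g_1,g_1^{-1},\dots,g_r,g_r^{-1}]
=[g_1^\lambda,g_1^{-\lambda},\dots,g_r^\lambda,g_r^{-\lambda}],$$
with no hypothesis on $g_1,\dots,g_r$. If each $g_i$ has order $2$, $3$, $4$ or
$6$, then $\lambda\equiv\pm1$ modulo this order, and the component is defined
over $\Q$.
\end{eg}

With arbitrary boundary monodromy, the conjugations disappear on invariant
classes.

\begin{thm}\label{thm:invariants}
The group $\Gamma_\Q$ acts by algebra automorphisms on the subalgebra
$\mathcal H^G$ of $G$-invariant classes.
\end{thm}

\begin{proof}
Fix $\sigma$. By \eqref{eq:theta} the map $T_\sigma$ is bijective. The
components of $\Hur_1$ are the $[g]$ with $g\in G$. So the case $m=n=1$ shows
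that
$$(g,h)\longmapsto(g',h')=
\bigl(\cj{a_\sigma(g,h)}{g},\ \cj{b_\sigma(g,h)}{h}\bigr)$$
is a permutation of $G\times G$.

Let $\alpha=\sum_g\alpha_g$ and $\beta=\sum_h\beta_h$ be invariant, with
$\alpha_g\in\mathcal H_g$ and $\beta_h\in\mathcal H_h$. Invariance means that
$\cj{c}{(\alpha_g)}=\alpha_{cgc^{-1}}$ for all $c$, and similarly for $\beta$.
By \eqref{eq:formula},
$$\sigma(\alpha\beta)=\sum_{g,h}\sigma(\alpha_{g'})\,\sigma(\beta_{h'})
=\sigma(\alpha)\,\sigma(\beta).\qedhere$$
\end{proof}

\begin{rem}
In homological degree $0$, the boundary monodromy maps $\mathcal H^G$ onto the
centre of $\Lambda[G]$. By \eqref{eq:branch}, Theorem \ref{thm:invariants}
lifts a classical fact: raising conjugacy classes to a power prime to $|G|$
defines an automorphism of this centre.
\end{rem}

The next proposition shows that the conjugations cannot be dropped in general,
even after restriction to an open subgroup of $\Gamma_\Q$ independent of $G$.

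\begin{prop}\label{prop:failure}
For each $\sigma\in\Gamma_\Q$ with $\sigma\neq1$, there are a finite group $G$
and elements $g,h\in G$ such that $\sigma([g][h])\neq\sigma[g]\cdot\sigma[h]$ in
$\Aff(G)$.
\end{prop}

\begin{proof}
Suppose that equality always holds, and put $\lambda=1/\chi(\sigma)$. By
\eqref{eq:branch} we get $(gh)^\lambda=g^\lambda h^\lambda$ in every finite
group. Take for $g,h$ two involutions whose product has order $r$. Then
$\lambda\equiv1\pmod r$. As $r$ is arbitrary, $\lambda=1$. So $\sigma$ fixes
every $[g]$, and hence every $[g,h]$.

The fibre of $\Hur_2$ over $\{0,1\}$ is $\mathrm{Hom}(\widehat F_2,G)$, on
which $\sigma$ acts by $\varphi\mapsto\varphi\circ\sigma^{-1}$. Let $M$ be an
open characteristic subgroup of $\widehat F_2$ contained in the kernel of
$\widehat F_2\to(\mathbb Z/2)^2$. Take $G=\widehat F_2/M$, and let $\varphi$ be
the projection. Then $(\sigma^{-1}x_1,\sigma^{-1}x_2)$ lies in the $B_2$-orbit
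of $(x_1,x_2)$ modulo $M$.

An odd power of the generator of $B_2$ produces a pair whose first entry is
conjugate to $x_2$. But $\sigma^{-1}x_1$ is conjugate to $x_1^\lambda=x_1$,
which is not conjugate to $x_2$ in $G$. So the power is even, and it acts as
conjugation by a power of $x_1x_2$. Thus $\sigma$ is inner on
$\widehat F_2/M$ for all such $M$. By compactness it is inner on
$\widehat F_2$. Bely\u{\i}'s theorem \cite{Be} states that
$\Gamma_\Q\to\mathrm{Out}(\widehat F_2)$ is injective. Hence $\sigma=1$.
\end{proof}

\subsection{Fields of definition}

For a fixed group $G$, the conjugations do disappear over a number field.

\begin{defn}\label{defn:KG}
A {\it triply marked three-point cover} is a $G$-torsor $Y$ on $P_{\Qb}$
together with a point in each of $Y_\infty$, $Y_{e_1}$ and $Y_{e_2}$. There are
$|G|^4$ isomorphism classes of these, and $\Gamma_\Q$ permutes them. We denote
by $K_G$ the fixed field of the kernel of this action.
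\end{defn}

\begin{lem}\label{lem:KG}
Let $\sigma\in\Gamma_{K_G}$ and $g,h\in G$. Then
$a_\sigma(g,h)=b_\sigma(g,h)=1$ and $\sigma[g]=[g]$.
\end{lem}

\begin{proof}
Let $(Y,y)$ be the marked cover of $P_{\Qb}$ with monodromy $(g,h)$. Mark it
also by $p_1\cdot y$ and $p_2\cdot y$. By hypothesis there is an isomorphism
$f:\sigma Y\to Y$ with $f(\sigma y)=y$ and $f(\sigma(p_i\cdot y))=p_i\cdot y$.
Since $f$ commutes with transport along $p_i$, we get
$\sigma(p_i\cdot y)=p_i\cdot\sigma(y)$. Now \eqref{eq:paths} gives the first
assertion.

Take $h=1$. The isomorphism $f$ and \eqref{eq:branch} show that
$g^{1/\chi(\sigma)}=g$. By \eqref{eq:branch} again, $\sigma[g]=[g]$.
\end{proof}

Recall that a field $L$ is {\it ample}, or {\it large} \cite{Po}, if every
smooth geometrically irreducible $L$-variety with an $L$-point has Zariski
dense $L$-points. The fields $\mathbb R$, $\Q_p$ and $k(\!(t)\!)$ are ample.

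\begin{thm}\label{thm:KG}
(1) The group $\Gamma_{K_G}$ acts on $\mathcal H$ by algebra automorphisms, and
every component of every $\Hur_n$ is defined over $K_G$.

(2) Let $L$ be an ample field containing $K_G$. Then the $L$-points are Zariski
dense in every component of every $\Hur_n$.
\end{thm}

\begin{proof}
(1) The first assertion follows from Theorem \ref{thm:formula} and Lemma
\ref{lem:KG}. The monoid $\Aff(G)$ is generated by the components $[g]$, and
these are fixed by $\Gamma_{K_G}$. The second assertion follows.

(2) The components are smooth, so it suffices to find one $L$-point on each.
This is clear for $\Hur_0$, which is a point. A component $[g]$ maps
isomorphically to $\Conf_1=\A^1$ over $K_G$, so it has $L$-points. It remains
to show that if $x$ and $y$ have $L$-points, then so does $xy$.

By Lemma \ref{lem:KG} and \eqref{eq:theta}, the isomorphism $\theta$ is defined
over $K_G$. Hence $\theta(x\times y)$ is a component of $Z$ which is defined
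over $K_G$ and has an $L$-point. Let $W'$ be the component of $W$ containing
it. Then $W'$ is smooth, is defined over $K_G$, and has an $L$-point. As $L$ is
ample, $W'\cap W^\circ$ has an $L$-point too.

The variety $W'\cap W^\circ$ is geometrically irreducible, so $q$ maps it into
a single component. By the definition of $\theta$, its image contains the
covers $\xi*_t\eta$ with $\xi\in x$ and $\eta\in y$. This component is
therefore $xy$.
\end{proof}

\begin{rem}
(1) In particular, for each prime $p$ which splits completely in $K_G$, all
components of all $\Hur_n$ have $\Q_p$-points.

(2) On $\Hur_m^1\times\Hur_n^1$ the map $\theta$ is defined over $\Q$, by
\eqref{eq:theta}. So the same proof gives a complement to Theorem
\ref{thm:projective}. Let $x,y\in\Comp(G)$ be defined over a number field $k$,
and suppose that both have points over an ample field $L\supset k$. Then the
component $xy$ itself has Zariski dense $L$-points.
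\end{rem}

For higher homology we need the following topological result.

\begin{prop}[\cite{BM}]\label{prop:BM}
Let $c$ be a conjugation invariant subset of a finite group, and let
$\Hur_n(c)$ be the covering space of $\Conf_n(\C)$ attached to the $B_n$-set
$c^n$. For each $i\geqslant0$, the module
$\bigoplus_nH_i(\Hur_n(c),\Lambda)$ is finitely generated over the ring
$\bigoplus_nH_0(\Hur_n(c),\Lambda)$.
\end{prop}

\begin{thm}\label{thm:finiteness}
Fix $G$, $i$ and $\Lambda$. There is a finite dimensional continuous
representation $U$ of $\Gamma_\Q$ over $\Lambda$ such that every
$H_i(\Hur_n)$, $n\geqslant0$, is a quotient of a direct sum of copies of $U$.
Hence only finitely many irreducible representations occur as subquotients of
these spaces. For $\Lambda=\mathbb F_\ell$, one open subgroup of $\Gamma_\Q$
acts trivially on all of them.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:BM} with $c=G$. There is $n_0$ such that, with
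$U_0=\bigoplus_{n\leqslant n_0}H_i(\Hur_n)$, the multiplication map
$$\Bigl(\bigoplus_nH_0(\Hur_n)\Bigr)\otimes U_0\longrightarrow
\bigoplus_nH_i(\Hur_n)$$
is surjective. By Theorem \ref{thm:KG}.(1) this map is
$\Gamma_{K_G}$-equivariant, and $\Gamma_{K_G}$ acts trivially on the first
factor. So each $H_i(\Hur_n)$ is, as a $\Gamma_{K_G}$-module, a quotient of a
direct sum of copies of $U_0$.

Let $U$ be the representation of $\Gamma_\Q$ induced from the
$\Gamma_{K_G}$-module $U_0$. It has the required property by Frobenius
reciprocity. The remaining assertions hold because $U$ has finite length, and
is a finite set when $\Lambda=\mathbb F_\ell$.
\end{proof}

The definition of $K_G$ involves individual covers rather than their braid
orbits, and we do not claim that this field is optimal.

\begin{prob}
Determine the smallest subfield of $K_G$ over which all elements of $\Comp(G)$
are defined. For which groups $G$ is it abelian over $\Q$?
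\end{prob}

\begin{thebibliography}{SGA1}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli,
{\it Twisted bundles and admissible covers}, Comm. Algebra {\bf 31} (2003).

\bibitem[Be]{Be} G. V. Bely\u{\i},
{\it Galois extensions of a maximal cyclotomic field},
Izv. Akad. Nauk SSSR Ser. Mat. {\bf 43} (1979).

\bibitem[BM]{BM} A. Bianchi and J. Miller,
{\it Polynomial stability of the homology of Hurwitz spaces},
Math. Ann. {\bf 391} (2025).

\bibitem[Ca]{Ca} O. Cau,
{\it Delta-composantes des espaces de modules de rev\^etements},
J. Th\'eor. Nombres Bordeaux {\bf 24} (2012).

\bibitem[Db]{Db} P. D\`ebes,
{\it Hurwitz spaces and Inverse Galois Theory}, arXiv:2601.06532.

\bibitem[DE]{DE} P. D\`ebes and M. Emsalem,
{\it Harbater--Mumford components and towers of moduli spaces},
J. Inst. Math. Jussieu {\bf 5} (2006).

\bibitem[De]{De} P. Deligne,
{\it Le groupe fondamental de la droite projective moins trois points},
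in: Galois groups over $\Q$, Math. Sci. Res. Inst. Publ. {\bf 16}, Springer,
1989.

\bibitem[Dr]{Dr} V. G. Drinfeld,
{\it On quasitriangular quasi-Hopf algebras and a group closely connected with
$\mathrm{Gal}(\Qb/\Q)$}, Leningrad Math. J. {\bf 2} (1991).

\bibitem[EL]{EL} J. S. Ellenberg and A. Landesman,
{\it Homological stability for generalized Hurwitz spaces and Selmer groups in
quadratic twist families over function fields}, arXiv:2310.16286.

\bibitem[EVW]{EVW} J. S. Ellenberg, A. Venkatesh and C. Westerland,
{\it Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture
over function fields}, Ann. of Math. {\bf 183} (2016).

\bibitem[Fr]{Fr} M. D. Fried,
{\it Introduction to modular towers}, in: Recent developments in the inverse
Galois problem, Contemp. Math. {\bf 186}, Amer. Math. Soc., 1995.

\bibitem[Ha]{Ha} D. Harbater,
{\it Galois coverings of the arithmetic line}, in: Number theory (New York,
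1984--1985), Lecture Notes in Math. {\bf 1240}, Springer, 1987.

\bibitem[IM]{IM} Y. Ihara and M. Matsumoto,
{\it On Galois actions on profinite completions of braid groups}, in: Recent
developments in the inverse Galois problem, Contemp. Math. {\bf 186},
Amer. Math. Soc., 1995.

\bibitem[IN]{IN} Y. Ihara and H. Nakamura,
{\it On deformation of maximally degenerate stable marked curves and Oda's
problem}, J. Reine Angew. Math. {\bf 487} (1997).

\bibitem[LL]{LL} A. Landesman and I. Levy,
{\it Homological stability for Hurwitz spaces and applications},
arXiv:2503.03861.

\bibitem[Mi]{Mi} J. S. Milne,
{\it \'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Po]{Po} F. Pop,
{\it Embedding problems over large fields}, Ann. of Math. {\bf 144} (1996).

\bibitem[RW]{RW} M. Romagny and S. Wewers,
{\it Hurwitz spaces}, in: Groupes de Galois arithm\'etiques et
diff\'erentiels, S\'emin. Congr. {\bf 13}, Soc. Math. France, 2006.

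\bibitem[Se]{Se} B. Seguin,
{\it Fields of definition of components of Hurwitz spaces}, arXiv:2303.05903.

\bibitem[SGA1]{SGA1} A. Grothendieck,
{\it Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem[Wo]{Wo} M. M. Wood,
{\it An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland},
Res. Math. Sci. {\bf 8} (2021).

\end{thebibliography}

\end{document}
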